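\documentclass[12pt]{article}
\usepackage{latexsym}
\usepackage{amssymb}
\usepackage{amsmath}
\title{A short proof of the generalised dimension formula for measures on almost self-affine sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\newcommand{\R}{{\mathbb R}}
\newcommand{\lqd}{\underline{D}_{q}}
\newcommand{\uqd}{\overline{D}_{q}}
\newcommand{\bi}{{\bf i}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\w}{\omega}
\newcommand{\E}{{\sf E}}
\renewcommand{\P}{{\sf P}}
\newcommand{\F}{{\cal F}}
\newcommand{\Leb}{{\cal L}^{N}}
\newenvironment{pf}{\noindent{\it Proof.}\ }{\ $\Box$\par\medskip}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Falconer's almost sure formula for the lower generalised $q$-dimension of an arbitrary measure on an almost self-affine set, for all $q>1$. The lower bound comes from applying one elementary moment inequality at each vertex of the coding tree. This replaces the multienergy integrals and inductions over join sets of earlier proofs, and makes no distinction between integral and non-integral $q$.
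\medskip

\noindent AMS classification scheme numbers: 28A80, 37C45, 60E15
\end{abstract}

\section{Introduction}

Let $T_1,\ldots,T_m$ be invertible linear maps of $\R^N$, each of norm less than $1$. Given vectors $a_1,\ldots,a_m$, exactly one non-empty compact set solves
$$E=\bigcup_{i=1}^m (T_iE+a_i),$$
and such a set is said to be {\it self-affine}. Falconer \cite{Fa88} expressed the dimension of $E$, for Lebesgue almost every choice of the $a_i$, through the singular values of products of the $T_i$. Solomyak \cite{Sol} relaxed his hypothesis $\|T_i\|<\frac13$ to $\|T_i\|<\frac12$. Jordan, Pollicott and Simon \cite{JPS} showed that no such hypothesis is needed if a fresh random translation is drawn at every vertex of the construction tree. The resulting sets are called {\it almost self-affine}.

A measure $\mu$ on the code space projects to a measure on any of these sets. For $q>1$ the candidate for the lower generalised $q$-dimension of the projection is $\min\{d_q^-,N\}$, where, in the notation of Section 2,
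\begin{equation}
d_q^-=\sup\Big\{s\geq 0:\ \sum_{k=0}^\infty\sum_{\bu\in I_k}\phi^s(T_\bu)^{1-q}\mu(C_\bu)^q<\infty\Big\}. \label{dq}
\end{equation}
Falconer confirmed this value for almost all self-affine sets when $1<q\leq 2$ and $\|T_i\|<\frac12$ in \cite{Fa99}, and for almost self-affine sets and every $q>1$ in \cite[Theorem 8.1]{Fa10}. Our purpose is to give a simpler proof of the second result, which is Theorem \ref{main} below. The Bernoulli and Gibbs cases of \cite{Fa10} are recovered in Corollary \ref{gibbs}.

The difficulty lies in the lower bound. In \cite{Fa10} an integer power of the mass of a ball is expanded as a multiple integral, which leads to a `multienergy' depending on how several paths in the coding tree branch from one another. The branching patterns are classified up to automorphism, each class is estimated by induction, a second induction handles non-integral $q$, and finally the classes are counted. The same scheme is used for images under Gaussian processes \cite{FX} and for cascades \cite{Fa15}; see the survey \cite{Fa14}. The extension of the theorem to nonautonomous systems by Gu and Miao \cite{GM} also rests on multienergies, and we know of no earlier proof that avoids them.

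We do not expand the power, and we centre the ball at a deterministic point $x$, which is later integrated against Lebesgue measure. Once the translations down to a vertex $\bu$ are fixed, the children of $\bu$ contribute independently to the mass of $B(x,r)$. The $q$th moment of the sum of these contributions is at most $\lambda$ times the sum of their $q$th moments, for any chosen $\lambda>1$, plus a multiple of the $q$th power of its mean. After integration and normalisation, the extra term is bounded by a constant times the term of (\ref{dq}) indexed by $\bu$. Summing over the tree completes the estimate. The two inequalities needed are proved in Section 6 and combined in Section 7.

The ingredients have well-known sources. The moment inequality is Rosenthal's inequality for non-negative variables \cite{Ros}, with his argument adjusted to bring one constant close to $1$. Recursions for moments on a tree go back at least to Kahane and Peyri\`ere \cite{KP}. Inequalities of Rosenthal type have been applied to cascades by Han, Qiu and Wang \cite{HQW}, and appear in recent work on branching random walks \cite{BRW}. Our estimate of the mean is a one-point form of the transversality condition of \cite{JPS}, and the upper bound in Section 4 is the covering argument of \cite{Fa99,Fa10} written with integrals. We prove each of these facts in the form in which it is used.

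\section{Definitions and notation}

Our notation largely agrees with \cite{Fa10}. Let $I_k=\{1,\ldots,m\}^k$, let $I=\bigcup_{k\geq0}I_k$ be the tree of finite words, rooted at the empty word $\emptyset$, and let $I_\infty=\{1,\ldots,m\}^{\mathbb N}$ carry the product topology. The length of $\bu\in I$ is $|\bu|$, the first $k$ letters of $\bi$ form the word $\bi|_k$, and the {\it cylinder} $C_\bu$ consists of the infinite words that begin with $\bu$. Put $T_\bu=T_{u_1}\cdots T_{u_k}$ for $\bu=(u_1,\ldots,u_k)$, and let $T_\emptyset$ be the identity.

Denote the singular values of an invertible linear map $T$ by $\alpha_1(T)\geq\cdots\geq\alpha_N(T)>0$. For $0<s\leq N$ and $j=\lceil s\rceil$, the {\it singular value function} is
\begin{equation}
\phi^s(T)=\prod_{i=1}^N\alpha_i(T)^{t_i},\qquad (t_1,\ldots,t_N)=(\underbrace{1,\ldots,1}_{j-1},\,s-j+1,\,0,\ldots,0). \label{svf}
\end{equation}
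Note that $0\leq t_i\leq1$ and $\sum_i t_i=s$. We also set $\phi^0=1$, and $\phi^s(T)=|\det T|^{s/N}$ for $s>N$. With $a_-=\min_i\alpha_N(T_i)>0$ and $a_+=\max_i\alpha_1(T_i)<1$, the minimax description of singular values gives
\begin{equation}
a_-^{|\bv|}\alpha_i(T_\bu)\leq\alpha_i(T_{\bu\bv})\leq a_+^{|\bv|}\alpha_i(T_\bu)\qquad(\bu,\bv\in I,\ 1\leq i\leq N). \label{sv}
\end{equation}

Fix $q>1$ and a non-zero finite Borel measure $\mu$ on $I_\infty$. Scaling $\mu$ changes none of the dimensions considered, so we assume that $\mu(I_\infty)=1$. Abbreviate the terms of (\ref{dq}) to
$$W_s(\bu)=\phi^s(T_\bu)^{1-q}\mu(C_\bu)^q,$$
and take $d_q^-=0$ if the series diverges for all $s\geq0$. All singular values of $T_\bu$ lie between $a_-^{|\bu|}$ and $a_+^{|\bu|}$, so for $h>0$
\begin{equation}
a_+^{-h(q-1)|\bu|}W_s(\bu)\leq W_{s+h}(\bu)\leq a_-^{-h(q-1)|\bu|}W_s(\bu). \label{shift}
\end{equation}
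The left-hand inequality shows that
\begin{equation}
\mbox{if $0\leq s<d_q^-$, then }\ \sum_{\bu\in I}\lambda^{|\bu|}W_s(\bu)<\infty\ \mbox{ for some $\lambda>1$}. \label{room}
\end{equation}

Let $D\subset\R^N$ be a bounded region and let $\w=\{\w_\bu:\bu\in I\}$ be a family of {\it displacements} in $D$. Define
$$\Pi^\w(\bi)=\sum_{n=0}^\infty T_{\bi|_n}\w_{\bi|_{n+1}}\qquad(\bi\in I_\infty).$$
The series converges uniformly, so $\Pi^\w(\bi)$ is jointly continuous in $\w$ and $\bi$. The {\it almost self-affine set} $E^\w=\Pi^\w(I_\infty)$ supports the measure $\mu^\w=\mu\circ(\Pi^\w)^{-1}$. If $|\bu|=k$ and $\bi\in C_\bu$, splitting the series after $k$ terms gives
\begin{equation}
\Pi^\w(\bi)=x_\bu+T_\bu Y_k(\bi),\qquad Y_k(\bi)=\sum_{n=0}^\infty T_{i_{k+1}}\cdots T_{i_{k+n}}\w_{\bi|_{k+n+1}}, \label{split}
\end{equation}
where $x_\bu$ is determined by $\w_{\bu|_1},\ldots,\w_{\bu|_k}$. Choose $R\geq1$ with $D\subseteq B(0,(1-a_+)R)$; then $|Y_k(\bi)|\leq R$ always. Balls are closed, $\Leb$ is Lebesgue measure, and $\beta=\Leb(B(0,1))$.

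\section{Generalised $q$-dimensions}

Let $\tau$ be a Borel probability measure on $\R^N$ with bounded support, and put $M_r(q)=\sum_Q\tau(Q)^q$, where $Q$ runs over the half-open cubes of the coordinate grid of side $r$. The {\it lower} and {\it upper generalised $q$-dimensions} of $\tau$ are
$$\lqd(\tau)=\liminf_{r\to0}\frac{\log M_r(q)}{(q-1)\log r},\qquad \uqd(\tau)=\limsup_{r\to0}\frac{\log M_r(q)}{(q-1)\log r},$$
written $D_q(\tau)$ when they agree. By Jensen's inequality they are non-increasing in $q$ and, since only $O(r^{-N})$ cubes carry mass, they lie in $[0,N]$.

We use a standard integral version of the moment sums, normalised at an exponent $s\geq0$:
\begin{equation}
H_s(r)=r^{-N-s(q-1)}\int_{\R^N}\tau(B(x,r))^q\,dx. \label{H}
\end{equation}

\begin{lem}\label{dim}
The lower and upper limits of $\log H_s(r)/((q-1)\log r)$ as $r\to0$ are $\lqd(\tau)-s$ and $\uqd(\tau)-s$. For each $0<\rho<1$, the series $\sum_{l\geq0}H_s(\rho^l)$ converges if $s<\lqd(\tau)$ and diverges if $s>\lqd(\tau)$.
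\end{lem}

\begin{pf}
Consider the grid of side $r/\sqrt N$. The ball $B(x,r)$ contains the cube in which $x$ lies and meets a bounded number of cubes, and a given cube meets $B(x,r)$ only for $x$ in a ball of radius $2r$. Hence the ratio of $H_0(r)$ to $M_{r/\sqrt N}(q)$ lies between positive constants depending only on $N$ and $q$, which gives the first statement.

If $s<\lqd(\tau)$, it follows that $H_s(r)\leq r^\epsilon$ for some $\epsilon>0$ and all small $r$, so the series converges. Conversely, if the series converges then $H_s$ is bounded on $(0,1]$, because the integral in (\ref{H}) increases with $r$. Thus $s\leq\lqd(\tau)$.
\end{pf}

From now on $\tau=\mu^\w$. For a given $r>0$, the contribution of $C_\bu$ to the mass of $B(x,r)$ is
$$X_\bu(x)=\mu\{\bi\in C_\bu:\ |\Pi^\w(\bi)-x|\leq r\}.$$
Thus $X_\emptyset(x)=\mu^\w(B(x,r))$, and
\begin{equation}
X_\bu=\sum_{i=1}^mX_{\bu i},\qquad 0\leq X_\bu\leq\mu(C_\bu),\qquad \int X_\bu(x)\,dx=\beta r^N\mu(C_\bu), \label{X}
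\end{equation}
the last by Fubini's theorem.

\section{Upper bounds for generalised dimensions}

The upper bound holds for every $\w$. It reflects the fact that $X_\bu$ has a known integral and a small support.

\begin{prop}\label{cover}
Let $0<s\leq N$, $j=\lceil s\rceil$ and $0<b<1$. There is $c>0$ such that, for all $\w$ and all $r>0$,
$$H_s(r)\geq c\sum_{\bu\in J}W_s(\bu)$$
whenever the words $\bu\in J\subseteq I$ have disjoint cylinders and satisfy $br\leq\alpha_j(T_\bu)\leq r$.
\end{prop}

\begin{pf}
Let $\bu\in J$ and $\alpha_i=\alpha_i(T_\bu)$. By (\ref{split}), $X_\bu$ vanishes outside the $r$-neighbourhood of the ellipsoid $x_\bu+T_\bu B(0,R)$, and so outside a box with sides $2R(\alpha_i+r)$. Considering $i<j$, $i=j$ and $i>j$ in turn shows that $\alpha_i+r\leq(2/b)\alpha_i^{t_i}r^{1-t_i}$, with $t_i$ as in (\ref{svf}). The box therefore has volume at most $(4R/b)^Nr^{N-s}\phi^s(T_\bu)$. By H\"older's inequality and (\ref{X}),
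$$\int X_\bu^q\,dx\geq\big((4R/b)^Nr^{N-s}\phi^s(T_\bu)\big)^{1-q}\big(\beta r^N\mu(C_\bu)\big)^q=c\,r^{N+s(q-1)}W_s(\bu).$$
Now sum over $J$, using $\sum_{\bu\in J}X_\bu^q\leq\big(\sum_{\bu\in J}X_\bu\big)^q\leq X_\emptyset^q$.
\end{pf}

\begin{cor}\label{upper}
For every $\w$ we have $\lqd(\mu^\w)\leq\min\{d_q^-,N\}$.
\end{cor}

\begin{pf}
We know that $\lqd(\mu^\w)\leq N$. Let $0<s<\lqd(\mu^\w)$ and $j=\lceil s\rceil$. The sets
$$J_l=\{\bu\in I:\ a_+^{l+1}<\alpha_j(T_\bu)\leq a_+^l\}\qquad(l\geq0)$$
partition $I$. By (\ref{sv}) no word of $J_l$ properly extends another, so their cylinders are disjoint. Proposition \ref{cover} and Lemma \ref{dim} give $c\sum_{\bu\in I}W_s(\bu)\leq\sum_{l\geq0}H_s(a_+^l)<\infty$, whence $s\leq d_q^-$.
\end{pf}

\section{The random model}\label{model}

As in \cite{Fa10}, we now let the displacements $\w_\bu\in D$ be independent, with a common distribution that is absolutely continuous with respect to $\Leb$. Write $\P$ and $\E$ for probability and expectation, and put $\F_k=\sigma\{\w_\bv:|\bv|\leq k\}$.

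Let $|\bu|=k$. In (\ref{split}) the point $x_\bu$ is $\F_k$-measurable and $Y_k(\bi)$ is independent of $\F_k$. Moreover $X_{\bu i}(x)$ is a function of $x_\bu$ and of those $\w_\bv$ for which $\bv$ begins with $\bu i$. These $m$ families of displacements are disjoint, so for each $x$ and $r$
\begin{equation}
X_{\bu1}(x),\ldots,X_{\bu m}(x)\ \mbox{ are conditionally independent given }\F_k. \label{indep}
\end{equation}

The transversality estimates that \cite{Fa10} takes from \cite{Fa88,JPS} concern bounded densities. The next lemma lets us work with absolute continuity alone. If the common density is bounded, the lemma is immediate on conditioning on all but the first term of $Y_k(\bi)$.

\begin{lem}\label{density}
There is $K<\infty$ such that $\P\{Y_k(\bi)\in A\}\leq K\Leb(A)$ for all $k\geq0$, all $\bi\in I_\infty$ and all Borel sets $A\subseteq\R^N$.
\end{lem}

\begin{pf}
Let $f$ be the common density, and take $L$ so large that $G=\{f\leq L\}$ satisfies $\P\{\w_\bu\notin G\}\leq\frac12a_-^N$. By (\ref{split}), $Y_k(\bi)=\sum_{n\geq0}U_n\xi_n$, where the $\xi_n$ are independent with density $f$ and the $U_n$ are deterministic with $|\det U_n|\geq a_-^{Nn}$. Given all the $\xi_l$ with $l\neq n$, the event $\{\xi_n\in G,\ Y_k(\bi)\in A\}$ confines $\xi_n$ to the intersection of $G$ with a translate of $U_n^{-1}A$, so it has conditional probability at most $La_-^{-Nn}\Leb(A)$. Almost surely some $\xi_n$ lies in $G$. Decomposing according to the least such $n$,
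$$\P\{Y_k(\bi)\in A\}\leq\sum_{n=0}^\infty\big(\tfrac12a_-^N\big)^nLa_-^{-Nn}\Leb(A)=2L\,\Leb(A),$$
so $K=2L$ will do.
\end{pf}

\section{Probabilistic estimates}

Two estimates are required. The first bounds the conditional mean of $X_\bu(x)$, and is the only place where the shape of the ellipsoids enters the lower bound.

\begin{lem}\label{mean}
Let $0<s\leq N$ and $c_1=K(2R)^N$. For all $\bu\in I$, $x\in\R^N$ and $r>0$,
$$\E\big(X_\bu(x)\mid\F_{|\bu|}\big)\leq c_1r^s\phi^s(T_\bu)^{-1}\mu(C_\bu).$$
\end{lem}

\begin{pf}
Put $k=|\bu|$ and $\alpha_i=\alpha_i(T_\bu)$. For $\bi\in C_\bu$, we have $|\Pi^\w(\bi)-x|\leq r$ precisely when $Y_k(\bi)$ lies in
$$A=\{y\in B(0,R):\ |x_\bu+T_\bu y-x|\leq r\},$$
a set determined by $\F_k$. Choose orthonormal $e_1,\ldots,e_N$ with $T_\bu^*T_\bu e_i=\alpha_i^2e_i$, so that $|T_\bu z|\geq\alpha_i|z\cdot e_i|$ for all $z$. The width of $A$ in the direction $e_i$ is then at most $2\min\{R,r/\alpha_i\}\leq2R(r/\alpha_i)^{t_i}$, and so $\Leb(A)\leq(2R)^Nr^s\phi^s(T_\bu)^{-1}$. As $Y_k(\bi)$ is independent of $\F_k$, Lemma \ref{density} gives
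$$\P\big(|\Pi^\w(\bi)-x|\leq r\mid\F_k\big)\leq c_1r^s\phi^s(T_\bu)^{-1}.$$
Integrate this over $\bi\in C_\bu$ with respect to $\mu$.
\end{pf}

The second is a form of Rosenthal's inequality \cite{Ros}. Its leading constant will be compounded once at each level of the tree, which is why it must be close to $1$.

\begin{lem}\label{ros}
For $q>1$ and $\lambda>1$ there is $c_2=c_2(q,\lambda)$ such that, if $Z_1,\ldots,Z_m$ are independent, bounded, non-negative random variables with sum $Z$, then
$$\E(Z^q)\leq\lambda\sum_{i=1}^m\E(Z_i^q)+c_2(\E Z)^q.$$
\end{lem}

\begin{pf}
Put $\theta=\lambda^{-1/q}<1$. For each $i$, either $Z_i\geq\theta Z$ or $Z-Z_i\geq(1-\theta)Z$, so
$$Z_iZ^{q-1}\leq\theta^{1-q}Z_i^q+(1-\theta)^{1-q}Z_i(Z-Z_i)^{q-1}.$$
Here $Z_i$ is independent of $Z-Z_i$, and $\E((Z-Z_i)^{q-1})\leq\E(Z^{q-1})\leq(\E(Z^q))^{(q-1)/q}$ by Jensen's inequality. Taking expectations and summing over $i$,
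$$\E(Z^q)\leq\theta^{1-q}\sum_{i=1}^m\E(Z_i^q)+(1-\theta)^{1-q}(\E Z)\big(\E(Z^q)\big)^{(q-1)/q}.$$
If the last term is at most $(1-\theta)\E(Z^q)$, moving it to the left gives $\E(Z^q)\leq\lambda\sum_i\E(Z_i^q)$. If it exceeds $(1-\theta)\E(Z^q)$, then $\E(Z^q)\leq(1-\theta)^{-q^2}(\E Z)^q$. Take $c_2=(1-\theta)^{-q^2}$.
\end{pf}

\section{Integral estimates}

Applying these two lemmas at every vertex bounds the expected moment integral by the series in (\ref{room}).

\begin{prop}\label{key}
Let $0<s\leq N$ and $\lambda>1$. There is $c_3<\infty$ such that, for all $r>0$,
$$\E H_s(r)\leq c_3\sum_{\bu\in I}\lambda^{|\bu|}W_s(\bu).$$
\end{prop}

\begin{pf}
We may suppose that the series converges. Fix $r$ and set $V_\bu=\E\int X_\bu(x)^q\,dx$. By (\ref{X}), and since $\phi^s(T_\bu)\leq1$,
\begin{equation}
V_\bu\leq\beta r^N\mu(C_\bu)^q\leq\beta r^NW_s(\bu). \label{crude}
\end{equation}

Let $|\bu|=k$ and fix $x$. By (\ref{indep}), Lemma \ref{ros} applies to $X_\bu(x)=\sum_iX_{\bu i}(x)$ conditionally on $\F_k$. Writing the $q$th power of the conditional mean as the mean times its $(q-1)$th power, and bounding the latter by Lemma \ref{mean}, we obtain
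\begin{align*}
\E\big(X_\bu(x)^q\mid\F_k\big)\leq{}&\lambda\sum_{i=1}^m\E\big(X_{\bu i}(x)^q\mid\F_k\big)\\
&+c_2\big(c_1r^s\phi^s(T_\bu)^{-1}\mu(C_\bu)\big)^{q-1}\,\E\big(X_\bu(x)\mid\F_k\big).
\end{align*}
Take expectations and integrate over $x$. Since $\int X_\bu\,dx=\beta r^N\mu(C_\bu)$, this gives
\begin{equation}
V_\bu\leq\lambda\sum_{i=1}^mV_{\bu i}+c_3r^{N+s(q-1)}W_s(\bu), \label{rec}
\end{equation}
with $c_3=\beta c_1^{q-1}c_2$. Iterating (\ref{rec}) from the root through $n$ levels,
$$V_\emptyset\leq c_3r^{N+s(q-1)}\sum_{|\bu|<n}\lambda^{|\bu|}W_s(\bu)+\lambda^n\sum_{|\bu|=n}V_\bu.$$
The last term tends to $0$ as $n\to\infty$, by (\ref{crude}) and the convergence of the series. As $V_\emptyset=r^{N+s(q-1)}\E H_s(r)$, the result follows.
\end{pf}

\section{Main results}

We can now deduce \cite[Theorem 8.1]{Fa10}, with an exceptional set that does not depend on $q$.

\begin{theo}\label{main}
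Let $T_1,\ldots,T_m$ be invertible linear maps of $\R^N$ with $\|T_i\|<1$, let $\mu$ be a non-zero finite Borel measure on $I_\infty$, and let $\w$ be distributed as in Section \ref{model}. Then, almost surely, for all $q>1$,
$$\lqd(\mu^\w)=\min\{d_q^-,N\},$$
where $d_q^-$ is given by $(\ref{dq})$.
\end{theo}

\begin{pf}
In view of Corollary \ref{upper}, only the lower bound is needed, and this is trivial if $d_q^-=0$. Fix $q$ and let $0<t<s<\min\{d_q^-,N\}$. By (\ref{room}) and Proposition \ref{key}, $\E H_s(r)$ is bounded in $r$, so
$$\E\sum_{l=0}^\infty H_t(2^{-l})=\sum_{l=0}^\infty2^{-l(s-t)(q-1)}\,\E H_s(2^{-l})<\infty.$$
Lemma \ref{dim} shows that $\lqd(\mu^\w)\geq t$ almost surely. Letting $t$ increase to $\min\{d_q^-,N\}$ along a sequence proves the formula almost surely for this $q$.

To treat all $q$ at once, take $\w$ for which the formula holds at every rational exponent. Given $q>1$ and $0<s<\min\{d_q^-,N\}$, take $\lambda$ from (\ref{room}) and a rational $p>q$ with $a_-^{-s(p-q)}\leq\lambda$. Then $\phi^s(T_\bu)^{1-p}\mu(C_\bu)^p\leq\lambda^{|\bu|}W_s(\bu)$, so $d_p^-\geq s$ and $\lqd(\mu^\w)\geq\underline{D}_p(\mu^\w)\geq s$.
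\end{pf}

For completeness we derive Corollaries 8.3 and 8.5 of \cite{Fa10}. Suppose that for some $\gamma>0$
\begin{equation}
\mu(C_{\bu\bv})\geq\gamma\,\mu(C_\bu)\mu(C_\bv)\qquad(\bu,\bv\in I). \label{super}
\end{equation}
Bernoulli measures satisfy this with $\gamma=1$. Gibbs measures also satisfy it, since for them $\log\mu(C_{\bi|_k})$ stays within a bounded distance of the $k$th Birkhoff sum of a fixed function at $\bi$. The argument below uses supermultiplicativity, as in \cite{Fa99,Fa10}, and needs the standard inequality $\phi^s(TU)\leq\phi^s(T)\phi^s(U)$, valid for all $s\geq0$; see \cite{Fa88}.

\begin{cor}\label{gibbs}
{\em (Bernoulli and Gibbs measures)} In the setting of Theorem \ref{main}, let $\mu$ be a probability measure satisfying $(\ref{super})$. For each $q>1$ there is a unique $d_q\geq0$ with
$$\lim_{k\to\infty}\Big(\sum_{\bu\in I_k}\phi^{d_q}(T_\bu)^{1-q}\mu(C_\bu)^q\Big)^{1/k}=1.$$
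Almost surely, $D_q(\mu^\w)$ exists and equals $\min\{d_q,N\}$ for all $q>1$.
\end{cor}

\begin{pf}
We have $W_s(\bu\bv)\geq\gamma^qW_s(\bu)W_s(\bv)$, so $\sigma_k=\gamma^q\sum_{\bu\in I_k}W_s(\bu)$ is a positive supermultiplicative sequence, and $\Phi(s)=\lim_k\sigma_k^{1/k}$ exists and is positive. Clearly $\Phi(0)\leq1$, and (\ref{shift}) shows that $\Phi$ is finite, continuous, strictly increasing and unbounded. Hence $\Phi(d_q)=1$ for a unique $d_q\geq0$, and $d_q=d_q^-$ by the root test.

By Theorem \ref{main}, it remains to show that $\uqd(\mu^\w)\leq s$ for all $\w$ whenever $d_q<s\leq N$. Let $j=\lceil s\rceil$. As $\Phi(s)>1$, there is $k\geq1$ with $\sigma_k\geq1$, and then
$$\sum_{\bv\in I_k}W_s(\bu\bv)\geq W_s(\bu)\qquad(\bu\in I).$$
Given $0<r<1$, start from $J=\{\emptyset\}$ and, as long as $J$ contains a word $\bu$ with $\alpha_j(T_\bu)>r$, replace it by the words $\bu\bv$ with $\bv\in I_k$. The cylinders remain disjoint, and $\sum_{\bu\in J}W_s(\bu)$ never falls below its initial value $1$. By (\ref{sv}) the process stops, and then $a_-^kr\leq\alpha_j(T_\bu)\leq r$ for all $\bu\in J$. Proposition \ref{cover} gives $H_s(r)\geq c>0$ with $c$ independent of $r$, so $\uqd(\mu^\w)\leq s$ by Lemma \ref{dim}.
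\end{pf}

\section{Further remarks}

(1) Integer values of $s$ are allowed in Proposition \ref{key}, and the case $s=N$ shows that $\mu^\w$ almost surely has a density in $L^q(\R^N)$ when $d_q^->N$. Indeed, $H_N(r)=\beta^q\|g_r\|_q^q$, where $g_r(x)=\mu^\w(B(x,r))/(\beta r^N)$. By (\ref{room}), Proposition \ref{key} and Fatou's lemma, almost surely some subsequence of $(g_{1/n})$ is bounded in $L^q$. It has a weak limit point in $L^q$, which is a density for $\mu^\w$ because $g_r\,dx\to\mu^\w$ weakly as $r\to0$.

(2) The distribution of the displacements enters only through Lemma \ref{density}, so they need not be identically distributed. It is enough that they are independent, lie in $D$, and satisfy the following condition for some $L<\infty$ and $\eta<a_-^N$: the law of each $\w_\bu$ is dominated by $L\,\Leb$ on a Borel set of probability at least $1-\eta$. The proof of the lemma then gives $K=L/(1-\eta a_-^{-N})$. This includes the case of uniformly bounded densities noted in \cite[Section 9]{Fa10}, and it also permits a small singular part.

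(3) The argument depends on (\ref{indep}), which fails when the same $m$ translations are reused throughout the tree. It therefore gives no information about strictly self-affine measures for $q>2$.

\end{document}
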